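# A short proof of the concentration limit for non-local convection–diffusion on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Ignat, Manea and Moroianu proved that rescaled non-local transport and convection–diffusion equations on $\mathbb H^N$ converge to their local counterparts. We prove both of their theorems by one energy estimate for the error, with no compactness argument. The proof rests on writing the non-local operators as averages of difference quotients of the unitary group of the geodesic flow. It needs weaker hypotheses and gives strong convergence in $L^2(\mathbb H^N)$, uniformly on bounded time intervals.

## 1. The theorem

Let $M=\mathbb H^N$, with volume $\mu$, and put $V_{x,y}=\exp_x^{-1}y$. Let $J:[0,\infty)\to[0,\infty)$ and $G:TM\to[0,\infty)$ be Borel functions ($G$ is called $\widetilde G$ in [1]). We assume throughout:

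**(H)** $G$ is invariant under the geodesic flow, $G(x,V)\le k(|V|)$ for a measurable function $k$, and for some $\varepsilon_0>0$
$$\int_0^\infty\big[(1+r)k(r)+(1+r^2)J(r)\big]\sinh^{N-1}(\varepsilon_0r)\,dr<\infty .$$

For $0<\varepsilon\le\varepsilon_0$ define
$$A_\varepsilon w(x)=\varepsilon^{-N-2}\int_M J\big(d(x,y)/\varepsilon\big)\,(w(y)-w(x))\,d\mu(y),$$
$$B_\varepsilon w(x)=\varepsilon^{-N-1}\int_M G\big(x,V_{x,y}/\varepsilon\big)\,(w(y)-w(x))\,d\mu(y).$$
Define a constant $a$ and a bounded vector field $X$ by
$$a=\frac1{2N}\int_{\mathbb R^N}J(|V|)|V|^2\,dV,\qquad X(x)=-\int_{T_xM}G(x,V)\,V\,dV .$$
The non-local and local problems are
$$\partial_tu^\varepsilon=A_\varepsilon u^\varepsilon+B_\varepsilon f(u^\varepsilon),\qquad u^\varepsilon(0)=u_0, \tag{NL}$$
$$\partial_tu=a\Delta u-\operatorname{div}(f(u)X),\qquad u(0)=u_0. \tag{L}$$

As in [1], $u$ is a *weak solution* of (L) if
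$$\int_0^\infty\!\!\int_M\big[u\,\partial_t\varphi+f(u)X\cdot\nabla\varphi-a\nabla u\cdot\nabla\varphi\big]\,d\mu\,dt+\int_Mu_0\,\varphi(0)\,d\mu=0 \tag{1}$$
for all test functions $\varphi$, with the following classes.

- If $a=0$, then $u\in L^2_{\rm loc}([0,\infty)\times M)$ and $\varphi\in C^1_c([0,\infty)\times M)$.
- If $a>0$, then $u$ is bounded, $u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, and $\varphi\in C^1_c([0,\infty);H^1)$.

**Theorem.** *Assume (H) and one of the following.*

- **(I)** *$J=0$, $f(\xi)=\xi$, $X$ is $C^1$, and $u_0\in L^2(M)$.*
- **(II)** *$a>0$, $f$ is non-decreasing and locally Lipschitz, $f(0)=0$, and $u_0\in L^2(M)\cap L^\infty(M)$.*

*Then (NL) has a unique solution $u^\varepsilon\in C^1([0,\infty);L^2)$, required in case (II) to be bounded on bounded time intervals. Problem (L) has a unique weak solution $u$. For every $T>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\|u^\varepsilon(t)-u(t)\|_{L^2(M)}=0 .$$

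### Previous results

The Euclidean limit is due to Ignat and Rossi [2], and for more general kernels to Ignat, Ignat and Stancu-Dumitru [3]. Bandle, González, Fontelos and Wolanski [4] treated pure diffusion on $\mathbb H^N$. With convection on $\mathbb H^N$, the best results I know are the two main theorems of González, Ignat, Manea and Moroianu [1]. Both assume that $G$ is $C^1$ off the zero section, that $X$ is $C^1$, and that (H) holds with the weight $(e^r\sinh r)^{N-1}$.

- Theorem 1.5 of [1] gives weak convergence in $L^2(0,T;L^2)$ in case (I).
- Theorem 1.7 of [1] gives weak convergence in $L^2(0,T;L^2)$ and strong convergence in $L^2(0,T;L^2_{\rm loc})$ in case (II). It assumes that $J$ is continuous, $J(0)>0$, $f(\xi)=|\xi|^{q-1}\xi$ with $q\ge1$, and $u_0\in L^1\cap L^\infty$.

Remark 1.8 of [1] relaxes the conditions on the kernels for small $\varepsilon$. Section 10.1 of [1] allows a general non-decreasing locally Lipschitz $f$ when $k\le cJ$.

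The Theorem contains all these statements. In case (II) the non-local solutions constructed in [1] lie in $C^1([0,\infty);L^1\cap L^\infty)$, so they coincide with ours.

The only earlier proof I know is that of [1]. It extracts weak limits and identifies them, using a Jacobian estimate in the half-space model and truncations of both kernels. For the nonlinear term it develops a compactness theorem on manifolds. That theorem is transferred through charts from [3], which in turn rests on the compactness theorems of Bourgain–Brezis–Mironescu [5] and Simon [6].

### What is new

The main contribution is the proof, which uses none of those steps. Its key point is Lemma 2: the diffusion energy controls the convection operator uniformly in $\varepsilon$, with no relation assumed between the two kernels. This lets us estimate the error directly.

As by-products, the convergence becomes strong, global in space and uniform on $[0,T]$ in both cases. Case (II) needs no regularity of $J$, $G$ or $X$, and none of the conditions $J(0)>0$, $k\le cJ$ or $u_0\in L^1$.

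Several ideas are borrowed. That consistency and stability imply convergence is the principle of Lax and Richtmyer [7]. It is applied to other non-local limits in [4] and [8], and [4] also uses the divergence theorem on geodesic balls. Lemma 2 uses the subadditivity of a modulus of continuity, as in [5], and the overlap argument from the usual proof of Steinhaus's theorem.

### Standard facts used

Besides the contraction principle, Gronwall's lemma and basic ODE theory, we use three textbook facts.

**(F1)** *Liouville's theorem* [9]. The geodesic flow $\Phi_t$ on the unit tangent bundle $SM$ preserves $d\theta\,d\mu(x)$, where $d\theta$ is the uniform probability measure on the unit sphere of $T_xM$.

**(F2)** *Density* [10, 11]. Since $M$ is complete, $C_c^\infty(M)$ is dense in $H^1$. It is also dense in $\mathcal D=\{w\in H^1:\Delta w\in L^2\}$ for the graph norm.

**(F3)** *The linear heat equation* [12, Ch. III]. Let $a>0$, $u_0\in L^2$ and $h\in L^2(0,T;H^{-1})$. The problem $u'=a\Delta u+h$, $u(0)=u_0$ has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$. It satisfies $\frac{d}{dt}\|u\|_{L^2}^2=2\langle u',u\rangle$. If $u_0\in H^1$ and $h\in L^2(0,T;L^2)$, then $u',\Delta u\in L^2(0,T;L^2)$.

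Below, constants $C$ and $C_T$ depend neither on $\varepsilon$ nor on the functions being estimated.

## 2. The operators as difference quotients

Regard $L^2(M)$ as the subspace of $L^2(SM)$ of functions independent of $\theta$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of both spaces. The orthogonal projection $P$ onto $L^2(M)$ is averaging in $\theta$.

By (F1), $U_tF=F\circ\Phi_t$ is a strongly continuous unitary group on $L^2(SM)$. For a function $w$ on $M$ we have $U_tw(x,\theta)=w(\exp_xt\theta)$. Put
$$Dw(x,\theta)=\theta\cdot\nabla w(x),\qquad g_r(x,\theta)=G(x,r\theta).$$
Then $0\le g_r\le k(r)$. The invariance of $G$ says that **multiplication by $g_r$ commutes with $U_t$**. Finally, put
$$s_\varepsilon(r)=|\mathbb S^{N-1}|\Big(\frac{\sinh\varepsilon r}{\varepsilon}\Big)^{N-1},\qquad s_0(r)=|\mathbb S^{N-1}|\,r^{N-1}.$$
The weight $s_\varepsilon(r)$ is non-decreasing in $r$ and in $\varepsilon$, and tends to $s_0(r)$ as $\varepsilon\to0$.

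In the polar coordinates $y=\exp_x(\varepsilon r\theta)$ we have $d\mu(y)=\varepsilon^Ns_\varepsilon(r)\,dr\,d\theta$. Hence
$$A_\varepsilon w=\int_0^\infty J(r)\,P\Big[\frac{U_{\varepsilon r}w-w}{\varepsilon^2}\Big]s_\varepsilon(r)\,dr,\qquad B_\varepsilon w=\int_0^\infty P\Big[g_r\frac{U_{\varepsilon r}w-w}{\varepsilon}\Big]s_\varepsilon(r)\,dr. \tag{2}$$
By (H) these integrals converge absolutely in $L^2$, and $A_\varepsilon$, $B_\varepsilon$ are bounded on $L^2(M)$. The expected limits are
$$A_0w:=a\Delta w=\int_0^\infty J(r)\frac{r^2\Delta w}{2N}s_0(r)\,dr,\qquad B_0w:=-X\cdot\nabla w=\int_0^\infty P[g_r\,rDw]\,s_0(r)\,dr. \tag{3}$$

The field $X$ is divergence-free. Indeed, for $\varphi\in C_c^\infty(M)$ the integral $\int_{SM}g_rU_t\varphi=\int_{SM}U_t(g_r\varphi)$ is independent of $t$. Differentiating at $t=0$ gives $\int_{SM}g_rD\varphi=0$, so $\int_MX\cdot\nabla\varphi\,d\mu=0$ by (3). Thus, in the sense of distributions,
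$$\operatorname{div}X=0,\qquad\text{and so}\qquad B_0w=-\operatorname{div}(wX)\quad\text{for }w\in H^1. \tag{4}$$

**Lemma 1 (consistency).** *If $w\in H^1$, then $\|B_\varepsilon w\|\le C\|\nabla w\|$ and $B_\varepsilon w\to B_0w$ in $L^2$. If $w\in\mathcal D$, then $\|A_\varepsilon w\|\le C\|\Delta w\|$ and $A_\varepsilon w\to A_0w$ in $L^2$.*

*Proof.* For $w\in C_c^\infty$ we have $\frac d{dt}U_tw=U_tDw$. This is the outer normal derivative of $w$ on the sphere of radius $t$ about $x$. That sphere has area $s_1(t)$, so the divergence theorem gives
$$s_1(t)\,\frac d{dt}PU_tw=\int_0^ts_1(\tau)\,PU_\tau\Delta w\,d\tau .$$
Integrating these two formulas in $t$ and rescaling, we get
$$\frac{U_{\varepsilon r}w-w}{\varepsilon}=\int_0^rU_{\varepsilon\alpha}Dw\,d\alpha,\qquad P\Big[\frac{U_{\varepsilon r}w-w}{\varepsilon^2}\Big]=\int_0^r\!\!\int_0^\alpha\frac{s_\varepsilon(\beta)}{s_\varepsilon(\alpha)}\,PU_{\varepsilon\beta}\Delta w\,d\beta\,d\alpha .$$
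By (F2), the first identity extends to $w\in H^1$ and the second to $w\in\mathcal D$.

The right-hand sides have norms at most $r\|\nabla w\|$ and $r^2\|\Delta w\|$. By strong continuity of $U_t$, as $\varepsilon\to0$ they converge in $L^2$ to
$$rDw\qquad\text{and}\qquad\Delta w\int_0^r\!\!\int_0^\alpha(\beta/\alpha)^{N-1}\,d\beta\,d\alpha=\frac{r^2\Delta w}{2N}.$$
Insert this in (2) and compare with (3). Since $(rk+r^2J)s_{\varepsilon_0}$ is integrable, the bounds follow, and dominated convergence gives the limits. ∎

**Lemma 2 (stability).** *For $w\in L^2(M)$ we have $(B_\varepsilon w,w)\le0$ and $E_\varepsilon(w):=-(A_\varepsilon w,w)\ge0$. If $a>0$, then*
$$|(B_\varepsilon v,w)|\le C\,\|v\|\,E_\varepsilon(w)^{1/2}\qquad\text{for all }v,w\in L^2(M). \tag{5}$$

*Proof.* With $F=\sqrt{g_r}\,w$, we have $(g_r(U_tw-w),w)=(U_tF,F)-\|F\|^2\le0$. By (2), this gives $(B_\varepsilon w,w)\le0$.

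Put $\delta(r)=\varepsilon^{-1}\|U_{\varepsilon r}w-w\|$. Since $U_t$ is a unitary group, $\delta$ is even and subadditive on $\mathbb R$. We also have
$$-(U_tw-w,w)=\tfrac12\|U_tw-w\|^2,\qquad (g_r(U_tv-v),w)=(g_rv,\,U_{-t}w-w).$$
So (2) gives
$$E_\varepsilon(w)=\frac12\int_0^\infty J\delta^2s_\varepsilon\,dr\ge0,\qquad |(B_\varepsilon v,w)|\le\|v\|\int_0^\infty k\,\delta\,s_\varepsilon\,dr .$$
By (H), inequality (5) will follow once we show that
$$\delta(r)\le C(1+r)E_\varepsilon(w)^{1/2}\qquad\text{for all }r>0. \tag{6}$$

The function $j=Js_0$ is integrable, and $\int j>0$ because $a>0$. Translation is continuous in $L^1$, so there are $c,r_0>0$, depending only on $j$, such that
$$\int_0^\infty\min\{j(\rho),j(\rho+r)\}\,d\rho\ge c\qquad\text{for }0\le r\le r_0 .$$
For such $r$, integrate $\delta(r)^2\le2\delta(\rho)^2+2\delta(\rho+r)^2$ in $\rho$ against this minimum. Since $s_0\le s_\varepsilon$, we get
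$$c\,\delta(r)^2\le4\int_0^\infty j\delta^2\,d\rho\le8E_\varepsilon(w).$$
For arbitrary $r>0$, use $\delta(r)\le n\,\delta(r/n)$ with $n=\lceil r/r_0\rceil$. This proves (6). ∎

## 3. The local problem

Until the last step of the proof we replace (II) by

**(II′)** $a>0$, $f$ is globally Lipschitz, $f(0)=0$, and $u_0\in L^2$.

In case (II′), solutions are not required to be bounded, and constants may depend on the Lipschitz constant of $f$.

**Lemma 3.** *In cases (I) and (II′), problem (L) has a unique weak solution. The solutions $u,v$ with data $u_0,v_0$ satisfy*
$$\|u(t)-v(t)\|\le C_T\|u_0-v_0\|\qquad(0\le t\le T).$$
*If $v_0\in C_c^\infty$, then $v'$, $A_0v$ and $\nabla f(v)$ belong to $L^2(0,T;L^2)$, and $v'=A_0v+B_0f(v)$.*

*Proof.* *Case (I).* The field $X$ is bounded, $C^1$ and divergence-free. Its flow $\Psi_t$ is therefore global, $C^1$ and volume-preserving. The substitution $\psi(t,x)=\varphi(t,\Psi_tx)$ is a bijection of the test functions, and it turns (1) into
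$$\int_0^\infty\!\!\int_M\big[u(t,\Psi_tx)-u_0(x)\big]\,\partial_t\psi\,d\mu\,dt=0 .$$
Every $\chi\in C_c^\infty((0,\infty)\times M)$ equals $\partial_t\psi$ for the test function $\psi=-\int_t^\infty\chi$. So (1) holds exactly when $u(t)=u_0\circ\Psi_{-t}$.

It follows that $\|u(t)-v(t)\|=\|u_0-v_0\|$. If $v_0\in C_c^\infty$, then $v\in C^1_c([0,T]\times M)$ and $v'=-X\cdot\nabla v$. Here $A_0=0$.

*Case (II′).* For $p\in C([0,T];L^2)$, let $\Gamma p$ be the solution in (F3) with datum $u_0$ and source $h=-\operatorname{div}(f(p)X)$. By integration by parts in $t$, identity (1) says exactly that $u=\Gamma u$ on every $[0,T]$.

Let $z$ be the difference of the two linear solutions built from $(u_0,p)$ and $(v_0,\tilde p)$. By (F3) and Young's inequality,
$$\frac d{dt}\|z\|^2=-2a\|\nabla z\|^2+2\big(f(p)-f(\tilde p),X\cdot\nabla z\big)\le C\|p-\tilde p\|^2 .$$
Taking $u_0=v_0$ and iterating, we see that $\Gamma^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$. So $\Gamma$ has a unique fixed point. Taking $p=u$ and $\tilde p=v$, Gronwall's lemma gives the bound on $u-v$.

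By the chain rule, $f(v)\in L^2(0,T;H^1)$. By (4), the source in the equation for $v$ is therefore $B_0f(v)\in L^2(0,T;L^2)$. The last part of (F3) gives the stated regularity. ∎

## 4. Proof of the Theorem

**Cases (I) and (II′).** The map $w\mapsto A_\varepsilon w+B_\varepsilon f(w)$ is globally Lipschitz on $L^2$. By Picard's theorem, (NL) has a unique solution in $C^1([0,\infty);L^2)$.

Let $v$ solve (L) with a datum $v_0\in C_c^\infty$. The error $w=u^\varepsilon-v$ lies in $H^1(0,T;L^2)$ and satisfies
$$w'=A_\varepsilon w+B_\varepsilon\big(f(u^\varepsilon)-f(v)\big)+R_\varepsilon,\qquad R_\varepsilon=(A_\varepsilon-A_0)v+(B_\varepsilon-B_0)f(v).$$
By Lemmas 1 and 3 and dominated convergence in $t$, we have $R_\varepsilon\to0$ in $L^2(0,T;L^2)$.

Take the inner product of the error equation with $w$ and apply Lemma 2. In case (I) the first two terms contribute $(B_\varepsilon w,w)\le0$. In case (II′) they contribute at most
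$$-E_\varepsilon(w)+C\|w\|E_\varepsilon(w)^{1/2}\le\tfrac14C^2\|w\|^2 .$$
In both cases, therefore,
$$\frac d{dt}\|w\|^2\le C\|w\|^2+\|R_\varepsilon\|^2 .$$
Gronwall's lemma and the bound on $u-v$ in Lemma 3 give
$$\sup_{0\le t\le T}\|u^\varepsilon(t)-u(t)\|\le C_T\big(\|u_0-v_0\|+\|R_\varepsilon\|_{L^2(0,T;L^2)}\big).$$
Let $\varepsilon\to0$, and then let $v_0\to u_0$ in $L^2$. This proves the convergence.

**Case (II).** Let $m=\|u_0\|_\infty$. Let $f_m$ be the continuous function that equals $f$ on $[-m,m]$ and is constant on each side of this interval. Then $f_m$ satisfies (II′). Let $u^\varepsilon$ and $u$ solve (NL) and (L) with $f_m$ in place of $f$. We have just shown that $u^\varepsilon\to u$ in $C([0,T];L^2)$.

Put $z=(u^\varepsilon-m)^+$. At a point $x$ with $z(x)>0$ we have, for every $y$,
$$u^\varepsilon(y)-u^\varepsilon(x)\le z(y)-z(x),\qquad f_m(u^\varepsilon(y))\le f(m)=f_m(u^\varepsilon(x)).$$
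The kernels are non-negative, so
$$\frac12\frac d{dt}\|z\|^2=\big(A_\varepsilon u^\varepsilon+B_\varepsilon f_m(u^\varepsilon),z\big)\le(A_\varepsilon z,z)\le0 .$$
Since $z(0)=0$, we get $u^\varepsilon\le m$. Symmetrically, $u^\varepsilon\ge-m$, and in the limit $|u|\le m$. Hence $u^\varepsilon$ and $u$ are bounded solutions of (NL) and (L) with the original $f$.

Finally, any two solutions of either problem in the stated classes are bounded on $[0,T]\times M$ by some $m'$. There they solve the same problem with $f_{m'}$ in place of $f$, so they coincide by the uniqueness in case (II′). ∎
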